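\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\kx}{K[x]}
\newcommand{\kb}{\overline{K}}
\newcommand{\kh}{K^h}
\newcommand{\vb}{\bar v}
\newcommand{\G}{\mathcal G}
\newcommand{\cc}{\mathcal C}
\newcommand{\ty}{\mathbf t}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\title{The defect formula by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Nart and Novacoski that expresses the defect of a simple extension of valued fields as a product along a chain of augmentations. The chain is never lifted to the henselization. Instead, we use that the degree of the initial form of a polynomial is proportional to the number of its roots lying above the valuation. The formula is obtained for all chains, proper or not. As an application, we recover the invariance of graded algebras and of defects of augmentations under henselization.
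\end{abstract}

\maketitle

\section{Introduction}

Consider a finite extension $L$ of a valued field $(K,v)$, and a valuation $w$ on $L$ lying over $v$. The defect of $w/v$ is
\[
d(w/v)=\frac{[L^h:\kh]}{e(w/v)\,f(w/v)},
\]
where $\kh\subset L^h$ are henselizations and the denominator is the product of the ramification index and the inertia degree.

When $L=\kx/(g)$, we may view $w$ as a valuation $\mu$ on $\kx$ with support $g\kx$. Mac Lane--Vaqui\'e theory reaches $\mu$ from a valuation of degree one in finitely many augmentations, and each augmentation has a defect, defined by means of graded algebras (Definition \ref{defaug}). Our purpose is to give a short proof of the following theorem.

\begin{theorem}[The defect formula]\label{DF}
Let $w$ be an extension of $v$ to $L=\kx/(g)$, and let $\mu$ be the induced valuation on $\kx$. For every chain of augmentations
\[
\mu_0\ \to\ \mu_1\ \to\ \cdots\ \to\ \mu_k=\mu
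\]
with $\deg(\mu_0)=1$, we have
\[
d(w/v)=d(\mu_0\to\mu_1)\cdots d(\mu_{k-1}\to\mu_k).
\]
\end{theorem}

The henselian case is due to Vaqui\'e \cite{Vaq2}; see also San Saturnino \cite{SS}. Nart and Novacoski \cite[Theorem 6.14]{NN} proved the formula over an arbitrary valued field, for the chains that they call proper. Their method is to transport the chain to $\kh[x]$. It uses the rigidity theorem of \cite{Rig}, a version of Hensel's lemma proved with Newton polygons, an isomorphism of graded algebras, and minimal limit augmentations. One then checks that ramification, inertia, defect and properness survive the transport.

None of these steps is needed here. We take from the literature only the basic properties of key polynomials and augmentations listed in Section \ref{prelim}, and classical facts on conjugate valuations and henselizations.

The idea is the following. Say that $a\in\kb$ lies above a valuation $\rho$ on $\kx$ if $\vb(f(a))\ge\rho(f)$ for all $f\in\kx$, where $\vb$ is a fixed extension of $v$ to $\kb$. The numerator of $d(w/v)$ is the number of roots of $g$ above $\mu$. The denominator is the rank of the graded algebra of $\mu$ over that of $v$. We show that the number of roots of any $f$ above $\rho$ is proportional to the degree of the initial form of $f$ (Theorem \ref{count}). It follows that an ordinary augmentation multiplies the root count and the rank by the same factor. A limit augmentation leaves the rank unchanged and multiplies the root count by its defect.

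The same count gives the other two principal results of \cite{NN}. Here $\mu^h$ denotes the common extension of $\mu$ and $\vb_{\mid\kh}$ to $\kh[x]$.

\begin{theorem}\label{H}
For every valuation $\mu$ on $\kx$, the embedding of graded algebras $\G_\mu\to\G_{\mu^h}$ is onto. If $\mu\to\nu$ is an augmentation, then so is $\mu^h\to\nu^h$, and $d(\mu^h\to\nu^h)=d(\mu\to\nu)$.
\end{theorem}

The use of balls of $\kb$ to study valuations on $\kx$ goes back at least to \cite{APZ}, and is developed in \cite{Vaq3,Rig,NNP}. The set of elements above $\rho$ is a version of the diskoids of \cite{Ruth,BL}. The closest work to ours is that of Dutta \cite{Dut}. The number of roots in a single ball is his $j$-invariant, and formula (\ref{oneball}) below is essentially contained in \cite[Section 3]{Dut}. Dutta and Ghosh \cite{DG} compare this invariant over $K$ and over $\kh$, but they rely on the isomorphism of \cite{NN} to do so. We avoid such a comparison by adding up the counts over all the balls above $\rho$. The roots so counted are then identified by the remark that comparable valuations on a field are equal.

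Section \ref{prelim} fixes the notation and the background. Section \ref{roots} contains the root count, and Section \ref{formula} the proof of Theorem \ref{DF}. Theorem \ref{H}, which plays no role in that proof, is derived in Section \ref{hens}. We close with an example.

\section{Valuations on a polynomial ring}\label{prelim}

Fix an extension $\vb$ of $v$ to $\kb$, the henselization $\kh\subset\kb$ that it determines, and a divisible ordered abelian group $\Lambda$ containing the value group of $\vb$. Valuations on $\kx$ extend $v$ and take values in $\Lambda\cup\{\infty\}$. They are ordered pointwise. A valuation whose support $\mu^{-1}(\infty)$ is nonzero will be called a \textbf{leaf}. Roots are always counted with multiplicity.

\subsection{Key polynomials}

The \textbf{graded algebra} of $\mu$ is
\[
\G_\mu=\bigoplus_{\alpha\in\Lambda}\{f\mid\mu(f)\ge\alpha\}/\{f\mid\mu(f)>\alpha\}.
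\]
We write $\inn_\mu f$ for the initial form of $f\notin\supp(\mu)$, and $\G_\mu^0$ for the subalgebra generated by the homogeneous units. If $\mu\le\eta$, there is a homomorphism $\G_\mu\to\G_\eta$ that sends $\inn_\mu f$ to $\inn_\eta f$ when $\mu(f)=\eta(f)$, and to zero otherwise.

A monic $Q\in\kx$ is a \textbf{key polynomial} for $\mu$ if $\inn_\mu Q$ is a prime element that divides the initial form of no nonzero polynomial of smaller degree. By a \textbf{defining polynomial} of $\mu$ we mean a key polynomial of minimal degree or, if $\mu$ is a leaf, the monic generator of the support. Its degree is denoted $\deg(\mu)$. For $\mu<\eta$, the \textbf{tangent direction} $\ty(\mu,\eta)$ consists of the monic $Q$ of least degree with $\mu(Q)<\eta(Q)$.

We shall use three standard facts.

\begin{enumerate}
\item[(K1)] If $Q$ is a key or defining polynomial of $\mu$ and $\deg f_i<\deg Q$ for all $i$, then $\mu(\sum f_iQ^i)=\min_i\mu(f_iQ^i)$. See \cite[Proposition 2.3]{KP}; for a leaf this is obvious.
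\item[(K2)] Let $Q$ be a key polynomial of minimal degree for $\mu$. Then $\inn_\mu f$ is a unit whenever $f\neq0$ and $\deg f<\deg Q$ \cite[Proposition 3.5]{KP}. Moreover, $\G_\mu$ is the polynomial ring $\G_\mu^0[\inn_\mu Q]$ \cite[Proposition 4.5]{Nov}.
\item[(K3)] If $Q\in\ty(\mu,\eta)$, then $Q$ is a key polynomial for $\mu$, and $\inn_\mu Q$ generates the kernel of $\G_\mu\to\G_\eta$ \cite[Theorem 1.15]{Vaq1}, \cite[Corollary 2.5]{MLV}.
\end{enumerate}

In the situation of (K2), the nonzero coefficients of $\inn_\mu f$, as a polynomial in $\inn_\mu Q$, are homogeneous units. The degree of this polynomial is denoted $\deg_\mu(f)$. If $\mu$ is a leaf with defining polynomial $Q$, we put $\deg_\mu(f)=\ord_Q(f)$.

Two consequences will be used repeatedly. The first comes from (K1), for $Q$ as there. The second holds because units are mapped to units.
\begin{gather}
\text{If $\eta\ge\mu$ at $Q$ and in all degrees less than $\deg Q$, then $\eta\ge\mu$.}\label{comp}\\
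\text{If $\eta\ge\mu$ and $\inn_\mu f$ is a unit, then $\eta(f)=\mu(f)$.}\label{unit}
\end{gather}

\subsection{Ordinary and limit augmentations}

Let $\phi$ be a key polynomial for $\mu$, and let $\mu(\phi)<\gamma\le\infty$. The \textbf{ordinary augmentation} $\nu=[\mu;\phi,\gamma]$ is given by
\[
\nu\Big(\sum f_i\phi^i\Big)=\min_i\{\mu(f_i)+i\gamma\},\qquad \deg f_i<\deg\phi.
\]

A \textbf{continuous family} based on $\mu$ is a strictly increasing, well-ordered family $\cc=(\rho_i)$ of valuations of degree $\deg(\mu)$, with first element $\mu$ and no last element. A polynomial $f$ is \textbf{stable} if $\rho_i(f)$ is eventually constant. A \textbf{limit key polynomial} is a monic unstable $\phi$ of least degree. If $\gamma>\rho_i(\phi)$ for all $i$, the \textbf{limit augmentation} $\nu=[\cc;\phi,\gamma]$ is given by the formula above, with $\mu(f_i)$ replaced by the stable value of $f_i$.

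In both cases we write $\mu\to\nu$. The map $\nu$ is a valuation with defining polynomial $\phi$. It is greater than $\mu$ and, in the limit case, than every $\rho_i$. See \cite[Theorem 4.2]{Mac}, \cite[Proposition 1.22]{Vaq1} and \cite[Corollaries 7.3 and 7.13]{KP}.

\begin{definition}[\cite{NN}]\label{defaug}
Let $\mu\to\nu$ be an augmentation and $\phi$ any defining polynomial of $\nu$. For $Q\in\ty(\mu,\nu)$, put $\rho_Q=[\mu;Q,\nu(Q)]$. The \textbf{defect} of the augmentation is
\[
d(\mu\to\nu)=\min\{\deg_{\rho_Q}(\phi)\mid Q\in\ty(\mu,\nu)\}.
\]
\end{definition}

Note that $\rho_Q\le\nu$, by (\ref{comp}). That the minimum is the same for all $\phi$ will be a by-product of Theorem \ref{step}.

\subsection{Valuations with nontrivial support}

Each $a\in\kb$ gives a leaf $v_a\colon f\mapsto\vb(f(a))$. For a leaf $w$ with defining polynomial $\phi$, which we also regard as a valuation on $L=\kx/(\phi)$, put
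\begin{align*}
n(w)&=\text{the number of roots $a$ of $\phi$ with $v_a=w$},\\
r(w)&=\text{the rank of $\G_w$ as a module over $\G_v$}.
\end{align*}
The next lemma is classical (cf.\ \cite[Section 17]{End}).

\begin{lemma}\label{classical}
We have $n(w)=[L^h:\kh]$, and $\G_w$ is free of rank $r(w)=e(w/v)f(w/v)$. Thus $d(w/v)=n(w)/r(w)$.
\end{lemma}

\begin{proof}
Any two extensions of a valuation to an algebraic closure are conjugate \cite[Section 14]{End}. Applied over $K$, this gives a root $\theta$ of $\phi$ with $w=v_\theta$. Applied over $K(\theta)$, it shows that $v_a=v_\theta$ if and only if $a=\sigma\theta$ for some $\sigma\in\Aut(\kb/K)$ preserving $\vb$, that is, for some $\sigma\in\Aut(\kb/\kh)$. These elements $a$ are the roots of the minimal polynomial $G$ of $\theta$ over $\kh$. Since $\kh/K$ is separable, $G$ is a simple factor of $\phi$. Hence $n(w)=\deg G=[L^h:\kh]$.

Take $y_i\in L$ whose values represent the cosets of $vK$ in $wL$, and $z_j\in L$ whose residues are a basis of the residue field extension. The initial forms of the $y_iz_j$ are a basis of $\G_w$ over $\G_v$.
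\end{proof}

\begin{lemma}\label{field}
If $w\ne w'$ are leaves with the same defining polynomial $\phi$, then $w'(f)<w(f)$ for some nonzero $f$ with $\deg f<\deg\phi$.
\end{lemma}

\begin{proof}
They differ at some nonzero element of the field $\kx/(\phi)$. Take a representative of this element or of its inverse.
\end{proof}

If $Q$ is a key polynomial for $\mu$, we write $w_{\mu,Q}$ for the leaf $[\mu;Q,\infty]$. If $\mu$ is a leaf with defining polynomial $Q$, we put $w_{\mu,Q}=\mu$. In both cases $w_{\mu,Q}\ge\mu$, with equality in degrees less than $\deg Q$. In the first case, the map $\G_\mu\to\G_{w_{\mu,Q}}$ is therefore onto, and (K3) gives
\begin{equation}\label{quot}
\G_{w_{\mu,Q}}\simeq\G_\mu/(\inn_\mu Q).
\end{equation}

\section{Counting roots}\label{roots}

For a valuation $\rho$ on $\kx$ and a nonzero polynomial $f$, put
\[
D(\rho)=\{a\in\kb\mid v_a\ge\rho\},\qquad Z_\rho(f)=\text{the number of roots of $f$ in $D(\rho)$}.
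\]

\begin{lemma}\label{own}
If $Q$ is a key or defining polynomial of $\rho$, then $Z_\rho(Q)=n(w_{\rho,Q})$.
\end{lemma}

\begin{proof}
Let $a$ be a root of $Q$. If $v_a=w_{\rho,Q}$, then $v_a\ge\rho$. Conversely, if $v_a\ge\rho$, then $v_a\ge w_{\rho,Q}$ in degrees less than $\deg Q$, so that $v_a=w_{\rho,Q}$ by Lemma \ref{field}.
\end{proof}

For $a\in\kb$ and $\delta\in\Lambda$, consider the ball $B=\{b\in\kb\mid\vb(b-a)\ge\delta\}$ and the valuation on $\kb[x]$ given by
\[
\omega\Big(\sum c_i(x-a)^i\Big)=\min_i\{\vb(c_i)+i\delta\}.
\]
Clearly $\omega\le v_b$ on $\kx$ for all $b\in B$. The algebra $\G_\omega$ is the polynomial ring $\G_{\vb}[X]$, with $X=\inn_\omega(x-a)$. The form $\inn_\omega(x-b)$ has degree one in $X$ if $b\in B$, and degree zero otherwise. Factoring $f$, we see that
\[
Z_B(f):=\deg_X(\inn_\omega f)\ \text{ is the number of roots of $f$ in $B$.}
\]

\begin{theorem}\label{count}
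Let $Q$ be a defining polynomial of $\rho$. For all nonzero $f\in\kx$,
\[
Z_\rho(f)=\deg_\rho(f)\,Z_\rho(Q).
\]
\end{theorem}

\begin{proof}
If $\rho$ is a leaf, then $D(\rho)$ consists of roots of the irreducible polynomial $Q$, and the statement is clear. So let $\gamma=\rho(Q)$ be finite.

Take $a\in D(\rho)$ and write $Q=\sum c_i(x-a)^i$. Let $B$ and $\omega$ be given by $a$ and
\[
\delta=\max\{(\gamma-\vb(c_i))/i\mid i\ge1,\ c_i\neq0\}.
\]
Since $\vb(c_0)=v_a(Q)\ge\gamma$, we have $\vb(c_i)+i\delta\ge\gamma$ for all $i$, with equality for some $i\ge1$. Thus $\omega(Q)=\rho(Q)$ and $Z_B(Q)\ge1$.

We claim that $\omega=\rho$ on the polynomials of $\kx$ of degree less than $\deg Q$. For these we have $\omega\le v_a=\rho$, by (K2) and (\ref{unit}). Suppose that one of them satisfies $\omega(h)<\rho(h)$, and take $h$ of least degree. It is not constant, so the division $Q=qh+u$ has $\deg q<\deg Q$ and $\deg u<\deg h$. By (K1) we get the contradiction
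\[
\omega(qh)<\rho(qh)=\rho(Q-u)=\min\{\rho(Q),\rho(u)\}=\min\{\omega(Q),\omega(u)\}\le\omega(qh).
\]

By the claim and (\ref{comp}), we have $\omega\ge\rho$ on $\kx$. Hence $B\subset D(\rho)$, and there is a homomorphism
\[
\G_\rho=\G_\rho^0[\inn_\rho Q]\ \longrightarrow\ \G_\omega=\G_{\vb}[X].
\]
It sends units to units, which have degree zero in $X$, and it sends $\inn_\rho Q$ to a polynomial of degree $Z_B(Q)\ge1$. So the image of $\inn_\rho f$ is nonzero, of degree $\deg_\rho(f)Z_B(Q)$. Being nonzero, this image is $\inn_\omega f$. Therefore
\begin{equation}\label{oneball}
Z_B(f)=\deg_\rho(f)\,Z_B(Q).
\end{equation}

We have shown that each point of $D(\rho)$ lies in a ball $B\subset D(\rho)$ satisfying (\ref{oneball}). Two balls are nested or disjoint, so the roots of $fQ$ in $D(\rho)$ are covered by finitely many disjoint balls of this kind. Add (\ref{oneball}) over them.
\end{proof}

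\section{The defect formula}\label{formula}

\subsection{The defect of a valuation}

\begin{proposition}\label{key}
Let $\phi$ and $Q$ be key polynomials for $\mu$, with $\phi$ of minimal degree. Then
\[
n(w_{\mu,Q})=\deg_\mu(Q)\,n(w_{\mu,\phi}),\qquad r(w_{\mu,Q})=\deg_\mu(Q)\,r(w_{\mu,\phi}).
\]
In particular, $d(w_{\mu,Q}/v)$ is the same for all key polynomials $Q$.
\end{proposition}

\begin{proof}
The first equality is Theorem \ref{count} together with Lemma \ref{own}. For the second, $\inn_\mu Q\in\G^0_\mu[\inn_\mu\phi]$ has degree $\deg_\mu(Q)$ and invertible leading coefficient. By (\ref{quot}), $\G_{w_{\mu,Q}}$ is free of rank $\deg_\mu(Q)$ over $\G_\mu^0\simeq\G_{w_{\mu,\phi}}$.
\end{proof}

\begin{definition}
If $\mu$ has a defining polynomial $\phi$, we put $d(\mu)=d(w_{\mu,\phi}/v)$ and $n(\mu)=n(w_{\mu,\phi})$. By Proposition \ref{key}, neither depends on $\phi$.
\end{definition}

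Over henselian fields, the last assertion of Proposition \ref{key} appears in \cite{DG}. In \cite{NN}, a defect is attached to $\mu$ as a product along a proper chain.

\subsection{The defect of an augmentation}

The following familiar property is all that we need to know about augmentations.

\begin{lemma}\label{approx}
Let $\mu\to\nu$ be an augmentation, and $S$ a finite set of nonzero polynomials of degree less than $\deg(\nu)$. There is $Q\in\ty(\mu,\nu)$, with $\deg Q\le\deg(\nu)$, such that for all $f\in S$:
\begin{enumerate}
\item[(i)] $\rho_Q(f)=\nu(f)$;
\item[(ii)] $\inn_\nu f=\inn_\nu u$, where $u$ is the remainder of $f$ modulo $Q$.
\end{enumerate}
For a limit augmentation, $\deg Q=\deg(\mu)$.
\end{lemma}

\begin{proof}
If $\nu=[\mu;\phi,\gamma]$, take $Q=\phi$. Suppose that $\nu=[\cc;\phi,\gamma]$, and let $m=\deg(\mu)$. By (K2) and (\ref{unit}), all valuations greater than $\mu$ agree with $\mu$ in degrees less than $m$. In particular, such polynomials are stable and $m\le\deg(\nu)$.

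Choose $i$ such that $\rho_i=\nu$ on $S$, an index $j>i$, and a defining polynomial $Q$ of $\rho_j$. It has degree $m$. If $\rho_i(Q)=\rho_j(Q)$, then (\ref{comp}) would give $\rho_i\ge\rho_j$. Hence
\[
\mu(Q)\le\rho_i(Q)<\rho_j(Q)\le\nu(Q).
\]
So $Q$ belongs to $\ty(\mu,\nu)$ and to $\ty(\rho_i,\nu)$, and by (K3) it is a key polynomial for $\rho_i$. Now (\ref{comp}) gives $\rho_i\le\rho_Q\le\nu$, which proves (i). If $f=qQ+u$ with $q\ne0$, then (K1) gives $\nu(f)=\rho_i(f)\le\rho_i(qQ)<\nu(qQ)$, which proves (ii).
\end{proof}

\begin{theorem}\label{step}
For every augmentation $\mu\to\nu$, we have $d(\nu)=d(\mu\to\nu)\,d(\mu)$.
\end{theorem}

\begin{proof}
Let $\phi$ be any defining polynomial of $\nu$. Put $w=w_{\nu,\phi}$ and $\ty=\ty(\mu,\nu)$. Recall that $w\ge\nu$, with equality in degrees less than $\deg\phi$.

We first compute $r(w)$. The algebra $\G_w$ is spanned by the $\inn_wf$ with $\deg f<\deg\phi$. By Lemma \ref{approx}(ii), each of them equals $\inn_wu$ for some $u$ of degree less than that of the elements of $\ty$. Such a $u$ has $\mu(u)=w(u)$, so $\G_\mu\to\G_w$ is onto. Every $Q\in\ty$ has $\deg Q\le\deg\phi$, and thus lies in $\ty(\mu,w)$. By (K3) and (\ref{quot}), $\G_w\simeq\G_\mu/(\inn_\mu Q)\simeq\G_{w_{\mu,Q}}$. Hence
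\begin{equation}\label{rank}
r(w)=r(w_{\mu,Q})\quad\text{for all }Q\in\ty.
\end{equation}

Next we show that
\begin{equation}\label{min}
n(w)=\min_{Q\in\ty}Z_{\rho_Q}(\phi).
\end{equation}
The $n(w)$ roots $a$ of $\phi$ with $v_a=w$ lie in every $D(\rho_Q)$, because $\rho_Q\le w$. For each other root $a$, Lemma \ref{field} gives a nonzero $f_a$ of degree less than $\deg\phi$ with $v_a(f_a)<w(f_a)$. By Lemma \ref{approx}(i), a single $Q\in\ty$ satisfies $\rho_Q(f_a)=w(f_a)$ for all these $a$. Then none of them lies in $D(\rho_Q)$, and (\ref{min}) follows.

Finally, each $Q\in\ty$ is a defining polynomial of $\rho_Q$, and $w_{\rho_Q,Q}=w_{\mu,Q}$. By Theorem \ref{count}, Lemma \ref{own}, (\ref{rank}) and Proposition \ref{key},
\[
\frac{Z_{\rho_Q}(\phi)}{r(w)}=\deg_{\rho_Q}(\phi)\,\frac{n(w_{\mu,Q})}{r(w_{\mu,Q})}=\deg_{\rho_Q}(\phi)\,d(\mu).
\]
Take the minimum over $Q\in\ty$. By (\ref{min}), the left-hand side becomes $n(w)/r(w)=d(\nu)$.
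\end{proof}

\subsection{Chains of augmentations}

\begin{proof}[Proof of Theorem \ref{DF}]
A defining polynomial $\phi$ of $\mu_0$ is linear, so $\kx/(\phi)=K$ and $d(\mu_0)=1$. At the other end, $d(\mu_k)=d(w/v)$. Apply Theorem \ref{step} to each augmentation of the chain.
\end{proof}

Vaqui\'e's formula is a special case, by the following corollary.

\begin{corollary}
An ordinary augmentation has defect one. If $(K,v)$ is henselian, a limit augmentation $\mu\to\nu$ has defect $\deg(\nu)/\deg(\mu)$.
\end{corollary}

\begin{proof}
By Theorem \ref{step} and (\ref{rank}), $d(\mu\to\nu)=n(w_{\nu,\phi})/n(w_{\mu,Q})$ for any $Q\in\ty(\mu,\nu)$. For $\nu=[\mu;\phi,\gamma]$, take $Q=\phi$; the two leaves then coincide. If $K=\kh$, the quotient is $\deg\phi/\deg Q$ by Lemma \ref{classical}, and $\deg Q=\deg(\mu)$ in the limit case.
\end{proof}

\section{Behavior under henselization}\label{hens}

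The notation in Theorem \ref{H} rests on a result of Nart \cite[Theorem A]{Rig}, which is used only in this section. It states that restriction to $\kx$ is an isomorphism of ordered sets from the valuations on $\kh[x]$ extending $\vb_{\mid\kh}$ onto the valuations on $\kx$. Its inverse is $\mu\mapsto\mu^h$.

Since $v_a^h$ is the map $F\mapsto\vb(F(a))$, we have $D(\mu^h)=D(\mu)$, and hence $Z_{\mu^h}=Z_\mu$. By Lemmas \ref{classical} and \ref{own}, a key or defining polynomial $P$ of $\mu^h$ has $Z_\mu(P)=\deg P$. In particular, $n(\mu^h)=\deg(\mu^h)$.

\subsection{Graded algebras}

\begin{proposition}\label{iso}
The embedding $\G_\mu\to\G_{\mu^h}$ is onto. If $\mu$ has a defining polynomial, then so does $\mu^h$, and $\deg(\mu^h)=n(\mu)$, $d(\mu^h)=d(\mu)$.
\end{proposition}

\begin{proof}
Let $M$ be the field of fractions of $\kx/\supp(\mu)$. The corresponding field for $\mu^h$ is $M\kh$. As observed in \cite{NN}, it lies in a henselization of $M$, and so is an immediate extension of $M$. Thus, for each $F\in\kh[x]\setminus\supp(\mu^h)$, there are $f,h\in\kx\setminus\supp(\mu)$ with
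\[
\inn_{\mu^h}F\cdot\inn_\mu h=\inn_\mu f.
\]
If $\mu$ has no key polynomials, then $\inn_\mu h$ is a unit \cite[Theorem 4.4]{KP}, and surjectivity follows. For a leaf, the other assertions are contained in Lemma \ref{classical} and its proof.

Suppose that $\mu$ has key polynomials. Then $\mu^h$ is not maximal, so it has key polynomials by (K3). Theorem \ref{count} gives
\[
n(\mu^h)\deg_{\mu^h}=Z_\mu=n(\mu)\deg_\mu\quad\text{on }\kx\setminus\{0\}.
\]
So $\deg_{\mu^h}=c\deg_\mu$ there, and $c=n(\mu)/n(\mu^h)$ is a positive integer because $\deg_\mu$ takes the value one.

Divide in the polynomial ring $\G_\mu$, obtaining $\inn_\mu f=q\inn_\mu h+u$ with $q,u$ homogeneous. In $\G_{\mu^h}$, the element $u$ is divisible by $\inn_\mu h$, and would have smaller degree if it were nonzero. Hence $u=0$ and $\inn_{\mu^h}F=q\in\G_\mu$.

Surjectivity forces $c=1$, that is, $n(\mu)=n(\mu^h)=\deg(\mu^h)$. It also identifies $\G^0_\mu$ with $\G_{\mu^h}^0$, while $K$ and $\kh$ have the same graded algebra $\G_v$. As $d(\mu)$ is $n(\mu)$ divided by the rank of $\G_\mu^0$ over $\G_v$, we get $d(\mu^h)=d(\mu)$.
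\end{proof}

\subsection{Augmentations}

\begin{proof}[Proof of Theorem \ref{H}]
It remains to see that $\mu^h\to\nu^h$ is an augmentation. Theorem \ref{step} and Proposition \ref{iso} then give
\[
d(\mu^h\to\nu^h)=d(\nu^h)/d(\mu^h)=d(\nu)/d(\mu)=d(\mu\to\nu).
\]
Let $P$ be a defining polynomial of $\nu^h$, so that $\deg P=n(\nu)$.

Suppose that $\nu=[\mu;\phi,\gamma]$, and take $R\in\ty(\mu^h,\nu^h)$. By (K3) and Proposition \ref{iso}, the initial forms of $R$ and $\phi$ both generate the kernel of $\G_{\mu^h}\to\G_{\nu^h}$. They have the same degree, so Theorem \ref{count} gives
\[
\deg R=Z_\mu(R)=Z_\mu(\phi)=n(\nu)=\deg P.
\]
Thus $\mu^h=\nu^h$ in degrees less than $\deg P$, and $\mu^h(P)<\nu^h(P)$ by (\ref{comp}). Hence $P\in\ty(\mu^h,\nu^h)$ and $\nu^h=[\mu^h;P,\nu^h(P)]$.

Suppose now that $\nu=[\cc;\phi,\gamma]$. As in the proof of Lemma \ref{approx}, a defining polynomial $Q$ of $\rho_j>\mu$ is also one of $\mu$, and $w_{\rho_j,Q}=w_{\mu,Q}$. So all the $\rho_j^h$ have degree $n(\mu)$, and they form a continuous family $\cc^h$ based on $\mu^h$.

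Let $F\in\kh[x]$ be nonzero with $\deg F<\deg P$. Assume that a root $b$ of $F$ lies in every $D(\rho_i)$. Since $\phi$ is unstable, $v_b(\phi)>\rho_i(\phi)$ for all $i$. The valuation $\eta=[\cc;\phi,v_b(\phi)]$ satisfies $\eta\le v_b$ and $w_{\eta,\phi}=w_{\nu,\phi}$. By Theorem \ref{count}, $Z_\eta(F)$ is then a positive multiple of $n(\eta^h)=n(\nu)=\deg P$, which is impossible. As the sets $D(\rho_i)$ decrease, one of them contains no root of $F$. For that $i$, the form $\inn_{\rho_i^h}F$ is a unit. By (\ref{unit}), $F$ is stable, with stable value $\nu^h(F)$.

On the other hand, let $i<j$. By (K3) and (\ref{quot}), the image of $\G_{\rho_i^h}\to\G_{\rho_j^h}$ is isomorphic to the graded algebra of a leaf, so its nonzero homogeneous elements are units. But $\inn_{\rho_j^h}P$ is not a unit, since $P$ has roots in $D(\nu)\subset D(\rho_j)$. Hence $\rho_i^h(P)<\rho_j^h(P)$. Therefore $P$ is a limit key polynomial for $\cc^h$, and $\nu^h=[\cc^h;P,\nu^h(P)]$.
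\end{proof}

\section{An example}

We recompute the defects in the Artin--Schreier example of the last section of \cite{NN}. Let $K$ be the perfect hull of $\mathbb F_p(t)$, with the $t$-adic valuation, and let $\theta$ be a root of $g=x^p-x-c$, where $c=t^{-1}$ or $c=t$. In the second case, take the root of positive value. As described there, $\mu=v_\theta$ is a limit augmentation of a valuation $\mu_0$ of degree one.

For $Q=x-a\in\ty(\mu_0,\mu)$, the set $D(\rho_Q)$ is the ball with center $a$ and radius $\vb(\theta-a)$, and $Z_{\rho_Q}(Q)=1$. The roots of $g$ are the $\theta+j$ with $j\in\mathbb F_p$. By Theorem \ref{count},
\[
\deg_{\rho_Q}(g)=\begin{cases}p&\text{if }\vb(\theta-a)\le0,\\ 1&\text{if }\vb(\theta-a)>0.\end{cases}
\]
For $c=t^{-1}$ we have $\vb(\theta-a)<0$ for all $a\in K$, so the defect is $p$. For $c=t$, the element $\theta$ is a limit of elements of $K$, so the defect is one, although $\deg(\mu)/\deg(\mu_0)=p$.

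\end{document}
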